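\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{\vspace{-0.8cm}Short proofs for large induced trees in $K_r$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
  Write $t(G)$ for the order of a largest induced tree in a graph $G$.
  Fox, Loh, and Sudakov proved that a connected graph $G$ of order $n$
  has $t(G) \geq \sqrt{n}$ if it is triangle-free, and $t(G) \geq
  \frac{\log n}{4 \log r}$ if it is $K_r$-free.  We give simple proofs
  of both theorems.  The first uses a tree chosen greedily in
  breadth-first order, and recovers the sharper bound of Pfender.  The
  second uses edge contraction, and removes the factor of 4.
\end{abstract}

\section{Introduction}

Write $t(G)$ for the order of a largest induced tree in a graph $G$,
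and $t_r(n)$ for the least value of $t(G)$ among connected $K_r$-free
graphs of order $n$.  The study of these parameters goes back to
Erd\H{o}s, Saks, and S\'os \cite{ESS}.  For fixed $r$ they proved that
$t_r(n) = \Omega(\log n / \log \log n)$, while their constructions gave
$t_3(n) = O(\sqrt{n} \log n)$, and $t_r(n) = O(\log n)$ for $r \geq 4$.
Matou\v{s}ek and \v{S}\'amal \cite{MS} narrowed the range in the
triangle-free case to
\begin{displaymath}
  e^{c \sqrt{\log n}} \ \leq \ t_3(n) \ < \ 2\sqrt{n} + 1.
\end{displaymath}

The order of magnitude was found by Fox, Loh, and Sudakov \cite{FLS},
who showed that $t_3(n) \geq \sqrt{n}$.  They reduced the problem to an
inequality for weighted bipartite graphs, which they proved by
compactness and a perturbation of the weights.  Pfender \cite{Pf} then
obtained a better constant by a combinatorial argument, which is the
simplest earlier proof that we know.  Our first aim is a simpler proof
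of the theorem in his sharper form.

\begin{theorem}
  \label{thm:triangle}
  Every connected triangle-free graph $G$ of order $n$ satisfies $n
  \leq 1 + \binom{t(G)}{2}$.  In particular, $t(G) \geq \sqrt{n}$.
\end{theorem}

Both earlier proofs remove a vertex together with its neighborhood,
apply induction inside the resulting components, and then have to
combine trees of very different sizes.  This is the purpose of the
weighted inequality in \cite{FLS}.  Pfender instead proves two
statements by simultaneous induction: he applies one to selected
components, replaces those components by extremal graphs, and applies
the other to the new graph.  In our proof there is nothing to combine.
We count only the vertices in a prescribed set $W$, and show that
removing from $W$ the vertices of one greedily chosen tree lowers the
count for every maximal tree through a given vertex.  The induction
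hypothesis is used once, and no weights or auxiliary graphs are needed.

For $r \geq 4$, Fox, Loh, and Sudakov proved that $t_r(n) \geq
\frac{\log n}{4 \log r}$, using Ramsey's theorem, a lemma on bipartite
graphs, and an analysis of the sizes of the components.  We replace all
three by an edge contraction.  This also gives a better constant, which
we have not seen in the literature.

\begin{theorem}
  \label{thm:clique}
  For $r \geq 4$, every connected $K_r$-free graph $G$ of order $n$
  satisfies $t(G) \geq 1 + \frac{\log n}{\log r}$.
\end{theorem}

Several of our ingredients come from earlier work.  Requiring the tree
to contain a given vertex, and discarding vertices that are not needed
for connectivity, are ideas from \cite{FLS}.  The plan of giving up at
most $k$ vertices to lower the bound on all maximal trees from $k$ to
$k-1$ is Pfender's \cite{Pf}, and his argument is the closest to ours.
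Distance levels, contraction of edges that lie in no triangle, and
counting within a prescribed set all occur in \cite{MS}, the last as a
tool for upper bounds on $t_3(n)$.  Induced trees through prescribed
vertices are also studied in \cite{DPT}.  Finally, our proof of Theorem
\ref{thm:clique} grows a tree while following one component, in the
spirit of the path argument of Gy\'arf\'as \cite{Gy}.

Section \ref{sec:triangle} deduces Theorem \ref{thm:triangle} from a
lemma on the greedy tree, and Section \ref{sec:lemma} proves that
lemma.  Theorem \ref{thm:clique} is proved independently in Section
\ref{sec:clique}, and some remarks follow.  All graphs are finite and
simple, and come with a distinguished vertex $v$, the \emph{root}.  A
\emph{rooted tree}\/ always means an induced tree that contains the
root, and we identify it with its vertex set.  It is \emph{maximal}\/
if no other rooted tree contains it.

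\section{Triangle-free graphs}
\label{sec:triangle}

Theorem \ref{thm:triangle} is the case $W = V(G) \setminus \{v\}$, $k =
t(G) - 1$ of the following statement.

\begin{proposition}
  \label{prop:triangle}
  Let $G$ be a connected triangle-free graph with root $v$, and let $W
  \subseteq V(G) \setminus \{v\}$.  If every rooted tree has at most
  $k$ vertices in $W$, then $|W| \leq \binom{k+1}{2}$.
\end{proposition}

\noindent \textbf{Proof.}\, We use induction on $k$.  There is nothing
to prove if $W$ is empty.  This covers $k = 0$, since a shortest path
from $v$ to any vertex is a rooted tree.

If $x \notin W \cup \{v\}$ and $G - x$ is connected, then deleting $x$
preserves the hypotheses.  So we may assume that every vertex $x \neq
v$ with $G - x$ connected lies in $W$.  By Lemma \ref{lem:greedy}
below, there is then a rooted tree $S$ such that every maximal rooted
tree meets $W \cap S$.  Thus every maximal rooted tree, and hence every
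rooted tree, has at most $k-1$ vertices in $W \setminus S$.  The
hypothesis applied to $S$ and induction applied to $W \setminus S$ give
\begin{displaymath}
  |W| \ = \ |W \cap S| + |W \setminus S| \ \leq \ k + \binom{k}{2} \ = \ \binom{k+1}{2},
\end{displaymath}
which completes the induction. \hfill $\Box$

\begin{lemma}
  \label{lem:greedy}
  Let $G$ be a connected triangle-free graph with root $v$ and at least
  two vertices.  There is a rooted tree $S$ that shares with each
  maximal rooted tree some vertex $x \neq v$ for which $G - x$ is
  connected.
\end{lemma}

\section{Main lemma}
\label{sec:lemma}

\noindent \textbf{Proof of Lemma \ref{lem:greedy}.}\, Let $d(u)$ be the
distance from $v$ to $u$ in $G$.  Start with $S = \{v\}$, and scan the
other vertices once, in nondecreasing order of $d$.  Add a vertex to
$S$ if it has exactly one neighbor in $S$ when its turn comes.  Each
addition attaches a leaf, so $S$ is a rooted tree.

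Given a maximal rooted tree $T$, choose $x \in S \cap T$ with $d(x)$
largest.  Suppose that $x = v$ or that $G - x$ is disconnected.  Either
way, $G - x$ has a component $D$ that does not contain $v$, and every
path from $v$ to $D$ enters $D$ from $x$.  The tree $T$ contains a
neighbor $y \in D$ of $x$.  Otherwise $T$, being connected, would miss
$D$ altogether, and any neighbor of $x$ in $D$ could be added to it as
a leaf.

Now $d(y) = d(x) + 1$.  Every neighbor $z \neq x$ of $y$ lies in $D$,
and is not adjacent to $x$ because $G$ is triangle-free, so $d(z) =
d(x) + 2$.  Hence $x$ is the only neighbor of $y$ scanned before $y$,
and $y$ was added to $S$.  But then $y \in S \cap T$, contrary to the
choice of $x$. \hfill $\Box$

\section{$K_r$-free graphs}
\label{sec:clique}

Here we will contract edges at the root.  This can create large cliques
through the root, so we forbid only the cliques that avoid it.  Theorem
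\ref{thm:clique} follows by taking $k = t(G) - 1$ in the next
statement.

\begin{proposition}
  \label{prop:clique}
  Let $r \geq 4$, and let $G$ be a connected graph with root $v$ such
  that $G - v$ is $K_r$-free.  If every rooted tree has at most $k$
  vertices besides $v$, then $G$ has at most $r^k$ vertices.
\end{proposition}

\noindent \textbf{Proof.}\, We use induction on $k$.  There is nothing
to prove if $v$ is the only vertex, and this covers $k = 0$.  Otherwise
let $K$ be a maximal clique in the subgraph induced by the neighbors of
$v$, so that $1 \leq |K| \leq r-1$.  For each $a \in K$, form $G_a$
from $G$ by deleting the common neighbors of $v$ and $a$, and keeping
the component that contains the edge $va$.

Every vertex $u \neq v$ lies in some $G_a$.  Indeed, a shortest path
from $v$ to $u$ contains exactly one neighbor $b$ of $v$.  Some $a \in
K$ is not adjacent to $b$: take $a = b$ if $b \in K$, and use the
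maximality of $K$ if not.  The whole path then lies in $G_a$.

Now contract the edge $va$ of $G_a$ to a new root $v'$.  The resulting
graph $G_a'$ is connected, and $G_a' - v'$ is $K_r$-free.  Since $v$
and $a$ have no common neighbor in $G_a$, undoing the contraction adds
exactly one vertex and one edge to any rooted tree of $G_a'$, and so
turns it into a rooted tree of $G$.  Thus $G_a'$ satisfies the
hypothesis with $k-1$, and $|V(G_a) \setminus \{v\}| = |V(G_a')| \leq
r^{k-1}$.  Summing over $a \in K$ gives $|V(G)| \leq 1 + (r-1) r^{k-1}
\leq r^k$. \hfill $\Box$

\section{Concluding remarks}

The induction in Section \ref{sec:triangle} covers $W$ by at most $k$
rooted trees.  So a connected triangle-free graph $G$ with at least two
vertices can be covered by fewer than $t(G)$ induced trees, all through
any given vertex.  Each has at most $t(G)$ vertices, which explains the
square root in Theorem \ref{thm:triangle}.

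Proposition \ref{prop:triangle} is sharp, by an example from
\cite{FLS}.  Take independent sets $V_0 = \{v\}$ and $V_1, \ldots, V_k$
with $|V_i| = k+1-i$, join consecutive sets completely, and let $W$
consist of the $\binom{k+1}{2}$ vertices other than $v$.  A rooted tree
with two vertices in $V_i$ cannot go beyond $V_i$ without containing a
4-cycle, so every rooted tree has at most $k$ vertices in $W$.  Pfender
\cite{Pf} also showed that this is the only extremal graph when $W =
V(G) \setminus \{v\}$, a fact that we have not reproved.

In Proposition \ref{prop:clique}, the base $r$ cannot be lowered below
$r-2$.  To see this, use a rooted version of the line graph
construction in \cite{ESS}: take the complete $(r-2)$-ary tree of depth
$k$, and make every two siblings adjacent.  This graph is $K_r$-free
and has at least $(r-2)^k$ vertices, and its rooted trees are just the
paths descending from the root.  For trees with no prescribed vertex,
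the line graph construction gives $t_r(n) \leq \frac{2 \log
(n-1)}{\log (r-2)} + 2$ (see \cite{FLS}).  As $n \to \infty$, Theorem
\ref{thm:clique} is therefore within a factor of $\frac{2 \log r}{\log
(r-2)} + o(1)$ of the truth.

\end{document}
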